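\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ot}{\otimes}
\newcommand{\bs}{\bar\sigma}
\newcommand{\bj}{\bar\jmath}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Conserved currents and the Yang--Baxter equation\\ in braided tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fendley found the Boltzmann weights that conserve a fractional-spin current built from a braided tensor category, and suggested that current conservation and the Yang--Baxter equation imply one another. We examine this for a simple object of a unitary braided category, allowing fusion multiplicities and disconnected tensor-product graphs. Canonically normalised conserving weights satisfy the Yang--Baxter equation, with one possible exception: a reducible free-fermion current in a model with multiplicities. The exception is real, as we give such a current for which no conserving weights are integrable. Conversely, every non-trivial Baxterisation of the braiding conserves a current. For an irreducible current other than a free fermion, conserving weights exist if and only if one skein relation, free of the spectral parameter, can be solved.
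\end{abstract}

\section{Introduction}

The Yang--Baxter equation is an overdetermined system of cubic functional equations, and many of its trigonometric solutions were found by solving something linear instead. Jimbo required the weights to intertwine a quantum affine algebra \cite{Jimbo}. Without multiplicities, his equation is solved by walking along a tensor-product graph \cite{ZGB,DGZ}. The Yang--Baxter equation then follows from the generic irreducibility of a product of three evaluation modules.

Bernard and Felder read the same linear equation as the conservation law of a non-local current \cite{BF}. It returned as discrete holomorphicity, where its solutions were repeatedly observed to be integrable \cite{Smirnov,IC,Cardy}. The two viewpoints were matched in \cite{IWWZ}, and Alam and Batchelor derived the Yang--Baxter equation from the linear one for $\mathbb Z_N$ and loop models \cite{AB1,AB2}.

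Fendley \cite{Fendley} removed the quantum group altogether. He defined the current using only a braided tensor category and, assuming no fusion multiplicities, solved its conservation law in terms of twist factors. Three questions were left open there. Do these weights satisfy the Yang--Baxter equation? Does every trigonometric solution arise this way? When is the conservation law solvable?

Here we address all three for a simple object $\rho$ of a unitary braided category. The central result, Theorem \ref{thm:ybe}, is that one conserved current yields a solution of the Yang--Baxter equation. Multiplicities are allowed, and the current need not determine the weights: we give a canonical rule that fixes the remaining freedom. The conclusion can fail only if the current is a free fermion, is reducible, and $\rho\ot\rho$ has multiplicities. So it never fails in the multiplicity-free setting of \cite{Fendley}, whether or not the tensor-product graph is connected. Theorem \ref{thm:counter} shows that the unrestricted statement is false.

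Theorem \ref{thm:converse} is the converse, for solutions that tend to the braiding. Theorem \ref{thm:exist} says that for an irreducible current the first-order term of the conservation law, apart from a free-fermion case, implies all the others. A collapse of this kind was recently proved by Sanatani, Shiraishi and Ishii for the Reshetikhin condition \cite{SSI}. Their condition concerns a local charge at the regular point, whereas ours concerns a non-local current at the braid limit, and the proofs are unrelated.

Section \ref{sec:setup} sets up the weights and currents. Section \ref{sec:commute} studies operators that commute with a current and introduces the skein relation. Section \ref{sec:central} proves the three positive results. Examples, including the counterexample, are in section \ref{sec:examples}, and section \ref{sec:concl} lists what remains open.

\section{Weights and currents from categories}\label{sec:setup}

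\subsection{Evaluating diagrams}

We work in a unitary braided tensor category \cite{Turaev,Kitaev}. It is semisimple and rigid with simple unit, and has an adjoint $*$, a unitary braiding $c_{Y,Z}$ and a positive spherical trace. The inner product of morphisms is $\langle X,X'\rangle=\tr(X^*X')$. Closing strands on the left or right gives the partial traces $\tr_L$ and $\tr_R$. The twist satisfies $\theta_Y^{\pm1}=\tr_L c_{Y,Y}^{\pm1}=\tr_R c_{Y,Y}^{\pm1}$ and $\theta_{Y\ot Z}=c_{Z,Y}c_{Y,Z}(\theta_Y\ot\theta_Z)$. Rotating diagrams by $\pi$ replaces objects by their duals and preserves identities and crossings.

We write tensor products of objects by juxtaposition, and often omit identity morphisms on spectator strands. Fix simple objects $\rho$ and $\phi$, and put
\[
c=c_{\rho,\rho},\qquad \tau=c_{\phi,\phi},\qquad \theta=\theta_\phi,\qquad
\sigma_Y=c_{\phi,Y},\qquad \bs_Y=c_{Y,\phi}^{-1}.
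\]
Thus $\sigma_Y,\bs_Y:\phi Y\to Y\phi$ take $\phi$ over and under $Y$. For $Y=\rho$ we drop the subscript, and set $K=\bs^{-1}\sigma$. If $\tau^2=1$ then $\theta=\pm1$. We call $\phi$ a \emph{free fermion} if $\tau^2=1$ and $\theta=-1$.

Frobenius reciprocity gives an isomorphism, with the sum over simple $\chi$,
\begin{equation}\label{dec}
\bigoplus_\chi\Hom(U,\rho\chi)\ot\Hom(\chi Y,Y')\ \cong\ \Hom(UY,\rho Y'),\qquad \gamma\ot k\mapsto(1\ot k)(\gamma\ot1).
\end{equation}
Naturality of the twist gives
\begin{equation}\label{twist}
kK=\theta^{-1}k,\qquad \bs k^*=\theta\,\sigma k^*\qquad\text{for all }k:\phi\rho\to\rho .
\end{equation}

\subsection{The conserved-current relation}

A \emph{current} is a non-zero morphism $j:\phi\rho\to\rho$, scaled so that $jj^*=1$. For any object $V$ let
\[
j^V=(1_V\ot j)(\sigma_V\ot1),\qquad \bj^{\,V}=(1_V\ot j)(\bs_V\ot1).
\]
On $n$ strands, $j_k$ and $\bj_k$ denote these with $V=\rho^{k-1}$. The $\phi$ leg arrives from the left, passes over or under $k-1$ strands, and ends on the $k$th. By naturality, $j_2=cj_1c^{-1}$ and $\bj_2=c^{-1}j_1c$. More generally $j^V$ and $\bj^{\,V}$ are conjugate to $j\ot1_V$ by braidings.

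\emph{Weights} are a family $R(\mu)\in\End(\rho\rho)$, analytic near $\mu=0$, with $R(0)=c$. They \emph{conserve} $j$ if
\begin{equation}\label{law}
R(\mu)\,(j_1+\mu j_2)=(\mu j_1+j_2)\,R(\mu).
\end{equation}
This is the relation of \cite{Fendley}, up to the convention for crossings.

When $\rho\rho$ is multiplicity-free, write $R=\sum A_aP_a$ and $c=\sum\Omega_aP_a$, where $P_a$ projects on the channel $a$. The \emph{tensor-product graph} has an edge from $a$ to $b$ when $P_bj_1P_a\neq0$, that is, when the relevant $F$ symbol is non-zero. On that edge $j_2=tj_1$ and $\bj_2=t^{-1}j_1$ with $t=\Omega_b/\Omega_a$. So \eqref{law} becomes Fendley's formula
\begin{equation}\label{ratio}
\frac{A_b}{A_a}=\frac{\Omega_b+\mu\,\Omega_a}{\Omega_a+\mu\,\Omega_b}.
\end{equation}
Here the condition $R(0)=c$ is met by rescaling each component of the graph.

For $X\in\Hom(\rho Y,\rho Y')$ define
\[
\partial X=X(j\ot1_Y)-(j\ot1_{Y'})(1_\phi\ot X),
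\]
and say that $X$ \emph{commutes with} $j$ if $\partial X=0$. The current is \emph{irreducible} if only the scalars in $\End(\rho\rho)$ commute with $j$. Without multiplicities this means that the graph is connected. In \eqref{dec}, $\partial$ acts on the first factor only. Hence $j$ is irreducible exactly when $\partial$ is injective on $\Hom(\rho,\rho\chi)$ for all simple $\chi\neq1$, and then every $X$ commuting with $j$ has the form $1_\rho\ot X'$. Likewise we call $g:\rho\to\rho\phi$ irreducible if every $X\in\Hom(Y\rho,Y'\rho)$ commuting with $1\ot g$ has the form $X'\ot1_\rho$.

We need two rules for moving a vertex around a closed loop. Since $(j^*\ot1)\sigma=(1\ot\sigma)(\tau\ot1)(1\ot j^*)$, and similarly for undercrossings, \eqref{twist} gives
\begin{equation}\label{rot}
\tr_L\big((j^*\ot1_\phi)\sigma\big)=\bs j^*,\qquad \tr_L\big((j^*\ot1_\phi)\bs\big)=\sigma j^*.
\end{equation}
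Next, let $X\in\End(V\rho)$ and $y=\tr_R(X(1\ot j)):V\phi\to V$. Then
\begin{equation}\label{slide}
\begin{aligned}
\tr_R(Xj^V)&=y\sigma_V,&\qquad \tr_R(j^VX)&=\theta\,y\sigma_V,\\
\tr_R(X\bj^{\,V})&=y\bs_V,&\qquad \tr_R(\bj^{\,V}X)&=\theta^{-1}y\bs_V .
\end{aligned}
\end{equation}
To check the second identity, write $j^VX=(1\ot j\sigma^{-1})(X\ot1)(1\ot\sigma)(\sigma_V\ot1)$. Then use cyclicity of the partial trace and $\tr_R(\sigma(1\ot j\sigma^{-1}))=\theta j$. The fourth is the same with undercrossings. For $V=\rho$, equation \eqref{twist} gives $y\bs=\theta y\sigma$, so
\begin{equation}\label{vanish}
\tr_R(\bj_2X-Xj_2)=0\qquad\text{for all }X\in\End(\rho\rho).
\end{equation}

\subsection{The Yang--Baxter equation}

With $R_1=R\ot1$ and $R_2=1\ot R$, the Yang--Baxter equation is
\begin{equation}\label{ybe}
R_1(\nu)R_2(\mu\nu)R_1(\mu)=R_2(\mu)R_1(\mu\nu)R_2(\nu).
\end{equation}
It is unaffected by multiplying $R$ by a scalar function. As an identity in the category, it applies to both the geometric and the height models of \cite{Fendley}.

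Put $J(x)=\sum_kx_kj_k$. By \eqref{law}, $R_k(x_{k+1}/x_k)$ intertwines $J(x)$ with the same operator with $x_k$ and $x_{k+1}$ exchanged. So for $x=(1,\mu,\mu\nu)$, both sides of \eqref{ybe} intertwine $J(x_1,x_2,x_3)$ with $J(x_3,x_2,x_1)$. Jimbo's argument ends here when the intertwiner is unique. In general it is not.

\section{Operators that commute with a current}\label{sec:commute}

\subsection{An orthogonality property}

The two lemmas of this subsection do not need $\phi$ to be simple, only that its twist is a scalar. The first is the usual argument for fixed points of a unital quantum channel \cite{Kribs}.

\begin{lemma}\label{lem:star}
If $\partial X=0$ then $\partial(X^*)=0$.
\end{lemma}
\begin{proof}
We have $j(1\ot X)j^*=X$, and $\tr_L(j^*j)=1$ because $\rho$ is simple. So $(1\ot X)j^*$ and $j^*X$ both have squared norm $\|X\|^2$, and their inner product is also $\|X\|^2$. They are therefore equal. Take adjoints.
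\end{proof}

\begin{lemma}\label{lem:orth}
Let $H\in\Hom(\rho\phi Y,\rho Y')$ commute with $j$, and put $U=H(\sigma\ot1)$ and $\bar U=H(\bs\ot1)$.
\begin{enumerate}
\item[(a)] $U+\bar U$ is orthogonal to $\im\partial$. If $\theta=1$, so are $U$ and $\bar U$ separately.
\item[(b)] If $U\in\im\partial$, then $U+\bar U=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The adjoint of $\partial$ is $\partial^*U=Uj^*-\tr_L(j^*U)$. By Lemma \ref{lem:star} we may move $j^*$ through $H$ in the second term. Then \eqref{rot} gives
\[
\partial^*U=H\big((\sigma-\bs)j^*\ot1\big)=-\partial^*\bar U .
\]
This vanishes when $\theta=1$, by \eqref{twist}, and (a) follows. For (b), note that $\|U\|=\|\bar U\|$. Hence $\|U+\bar U\|^2=2\operatorname{Re}\langle U,U+\bar U\rangle=0$.
\end{proof}

\subsection{The skein relation}

Write $R=c\,r$ and $r=\sum_nr_n\mu^n$, with $r_0=1$. Then \eqref{law} reads
\begin{equation}\label{rec}
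r(j_1+\mu j_2)=(j_1+\mu\bj_2)r,\qquad\text{that is,}\qquad \partial r_n=\bj_2r_{n-1}-r_{n-1}j_2 .
\end{equation}
For $n=1$ the right side is $(1\ot j)((\bs-\sigma)\ot1)$. By \eqref{dec}, the equation for $r_1$ is solvable if and only if some $g:\rho\to\rho\phi$ satisfies
\begin{equation}\label{skein}
\boxed{\quad g\,j-(j\ot1_\phi)(1_\phi\ot g)=\bs-\sigma .\quad}
\end{equation}
One solution is then $r_1=(1\ot j)(g\ot1)$. We call $g$ a \emph{partner} of $j$. The left side of \eqref{skein} is $\partial g$. The relation is the cross relation of a braided Drinfeld double \cite{Bespalov,Majid}, the analogue of the commutator $[E,F]$ in a quantum group. Rotation by $\pi$ preserves its form and exchanges the roles of $j$ and $g$.

Let $L=\sigma\bs^{-1}\in\End(\rho\phi)$, and let $C=(1\ot\sigma)(\tau^2\ot1)(1\ot\sigma^{-1})\in\End(\phi\rho\phi)$ be the monodromy of the two outer strands. Naturality gives, for any $w:\rho\to\rho\phi$,
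\begin{equation}\label{nat}
(1\ot w)K=(K\ot1)\,C\,(1\ot w),\qquad L(j\ot1)=(j\ot1)\,C\,(1\ot L).
\end{equation}
We also use the following fact, for $v:Z\to\phi Z'$:
\begin{equation}\label{fix}
v\ne0\quad\text{and}\quad(\tau^2\ot1)(1\ot v)=1\ot v\qquad\Longrightarrow\qquad\tau^2=1 .
\end{equation}
To prove it, compose with $1\ot v^*$ and close $Z'$. The partial trace of $vv^*$ is a positive scalar because $\phi$ is simple.

Put $g^Y=(1\ot\bs_Y)(g\ot1):\rho Y\to\rho Y\phi$, so that the leg of $g$ leaves to the right under $Y$.

\begin{lemma}\label{lem:partner}
Suppose $j$ has a partner $g$ and $\tau^2\neq1$.
\begin{enumerate}
\item[(a)] If $X\in\Hom(\rho Y,\rho Y')$ commutes with $j$, then $Xg^Y=g^{Y'}X$.
\item[(b)] If $H$ commutes with $j$ and $H((\sigma+\bs)\ot1)=0$, then $H=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $N^Y=(1\ot\bs_Y)(\sigma\ot1)=\bs_{\rho Y}(K\ot1)$ and $S^Y=N^Y+\bs_{\rho Y}$. By \eqref{skein}, $\partial g^Y=\bs_{\rho Y}-N^Y$. Put $u=Xg^Y-g^{Y'}X$. Every morphism commutes with $\bs_{\rho Y}$ by naturality, so
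\[
-\partial u=XN^Y-N^{Y'}X=XS^Y-S^{Y'}X .
\]
Both $XS^Y$ and $S^{Y'}$ are orthogonal to $\im\partial$ by Lemma \ref{lem:orth}(a). So is $S^{Y'}X$, since $\langle S^{Y'}X,\partial Z\rangle=\langle S^{Y'},\partial(ZX^*)\rangle$ by Lemma \ref{lem:star}. Hence $\partial u=0$, and $X$ commutes with $N$ and so with $K$. As $\partial u=0$, the same conclusion applies to $u$, which therefore also commutes with $K$.

The first identity in \eqref{nat} gives
\[
(1\ot g^Y)K=K(1\ot N^Y)(\tau^2\ot1)\big(1\ot (N^Y)^{-1}g^Y\big).
\]
Taking the commutator with $X$ gives the same identity with $u$ in place of $g^Y$. Since $u$ commutes with $K$, the morphism $v=(N^{Y'})^{-1}u$ satisfies $(\tau^2\ot1)(1\ot v)=1\ot v$. By \eqref{fix}, $u=0$.

(b) Suppose $H\ne0$, and let $p\in\End(\rho\phi)$ be the partial trace of $H^*H$ over $Y$. It is non-zero, self-adjoint and commutes with $j$. The hypothesis gives $pL=-p$, and so $Lp=-p$. Multiplying the second identity in \eqref{nat} on the right by $1\ot p$ gives
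\[
(j\ot1)T=0,\qquad T=(C-1)(1\ot p).
\]
Now $p$ commutes with $g^\phi$ by (a), and $C$ commutes with $1\ot g^\phi$ by naturality. So $(\partial g^\phi)T=0$. By \eqref{skein} this says $(K\ot1-1)T=0$.

Put $w=pg$. It is non-zero, because $\partial w=-2p\sigma$. With $W=1_\phi\ot w$ we have $(K\ot1-1)(C-1)W=0$. Write $w^*w=\lambda1_\rho$, so that $\tr_R(ww^*)=\lambda 1_\rho$ too. By \eqref{nat},
\[
\langle W,(K\ot1)CW\rangle=\lambda\tr K=\langle W,(K\ot1)W\rangle .
\]
It follows that $\langle W,CW\rangle=\langle W,W\rangle$. As $C$ is unitary, $CW=W$. This contradicts \eqref{fix} with $v=\sigma^{-1}w$.
\end{proof}

The next lemma takes the place of generic irreducibility. For $k:\phi Y\to Y$ write $k_2=(1_\rho\ot k)(\sigma\ot1)$.

\begin{lemma}\label{lem:sep}
Suppose that $\theta=1$, or that $j$ has a partner and $\tau^2\ne1$. For all but finitely many $\mu$, an element of $\End(\rho Y)$ that commutes with $j_1+\mu k_2$ commutes with $j_1$ and $k_2$ separately.
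\end{lemma}
\begin{proof}
The solution space over $\mathbb C(\mu)$ has a basis of polynomials $X(\mu)=\sum X_n\mu^n$, so it suffices to treat these. The lowest two orders give $\partial X_0=0$ and $-\partial X_1=X_0k_2-k_2X_0=H(\sigma\ot1)$, where
\[
H=X_0(1\ot k)-(1\ot k)(\sigma\ot1)(1\ot X_0)(\sigma^{-1}\ot1).
\]
By naturality $H$ commutes with $j$. If $\theta=1$, then $H=0$ by Lemma \ref{lem:orth}(a). In the other case $H=0$ by Lemmas \ref{lem:orth}(b) and \ref{lem:partner}(b). So $X_0$ commutes with both terms. Repeat the argument for $(X-X_0)/\mu$.
\end{proof}

\section{Integrability from conserved currents}\label{sec:central}

\subsection{When the weights exist}

A partner defines a second current. On $n$ strands let $g_k$ be $g$ acting on the $k$th strand, with its leg leaving to the right under the later strands. Put $G(x)=\sum_kx_k^{-1}g_k$. Conservation of $G$ means
\begin{equation}\label{lawG}
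R(\mu)(\mu g_1+g_2)=(g_1+\mu g_2)R(\mu).
\end{equation}

\begin{lemma}\label{lem:build}
If $j$ and its partner $g$ are both irreducible, there are weights, rational in $\mu$, that satisfy \eqref{law} and \eqref{lawG}.
\end{lemma}
\begin{proof}
Naturality gives $c^{-1}g_1c=g_2$ and $c^{-1}g_2c=\bar g_1$, where $\bar g_1=(1\ot\sigma)(g\ot1)$. Put
\[
J=j_1+\mu j_2,\quad J'=j_1+\mu\bj_2,\quad G=g_2+\mu g_1,\quad G'=g_2+\mu\bar g_1 .
\]
We seek a power series $r$ with $rJ=J'r$ and $rG=G'r$. With $\delta X=Xg_2-g_2X$, the equations at order $n$ are
\[
\partial r_n=\alpha:=\bj_2r_{n-1}-r_{n-1}j_2,\qquad \delta r_n=\beta:=\bar g_1r_{n-1}-r_{n-1}g_1 .
\]

Write $[G,J]=GJ-(J\ot1)(1\ot G)$. The cross terms $[g_1,j_2]$ and $[g_2,j_1]$ vanish by isotopy. By \eqref{skein},
\[
[g_1,j_1]+[g_2,j_2]=(1\ot\bs)\big((\bs-\sigma)\ot1\big)+\big(1\ot(\bs-\sigma)\big)(\sigma\ot1)=\bs_{\rho\rho}-\sigma_{\rho\rho}.
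\]
Thus $[G,J]=\mu(\bs_{\rho\rho}-\sigma_{\rho\rho})$. After conjugating by $c$, the same computation gives the same value for $[G',J']$. This value commutes with all of $\End(\rho\rho)$.

Suppose the equations hold below order $n$, and let $r$ be the truncated series. Then $rJ-J'r=-\mu^n\alpha$ and $rG-G'r=-\mu^n\beta$. Expanding $r[G,J]-[G',J']r=0$ gives
\[
\beta J-J'\beta+G'\alpha-\alpha G=0,
\]
and at $\mu=0$ this is $\partial\beta=\delta\alpha$.

Now decompose by \eqref{dec}. The map $\partial$ acts on the first factor and $\delta$ on the second. For $\chi\ne1$ both are injective. In that sector, $\partial\beta=\delta\alpha$ therefore lies in $\im\partial\ot\im\delta$ and equals $\partial\delta X$ for some $X$. Injectivity then gives $\partial X=\alpha$ and $\delta X=\beta$. The $\chi=1$ components of $\alpha$ and $\beta$ are proportional to $\tr_R\alpha$ and $\tr_L\beta$. The first vanishes by \eqref{vanish}, and the second by \eqref{vanish} rotated by $\pi$. So $r_n$ exists.

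Finally, the leading coefficient of any Laurent series solving $rJ=J'r$ commutes with $j$, and so is a scalar. The solution space is thus one-dimensional. As the equation is polynomial in $\mu$, our series is a scalar multiple of a rational solution.
\end{proof}

\begin{lemma}\label{lem:girr}
Let $j$ be irreducible with a partner $g\neq0$. Then $g$ is irreducible in each of these cases: (a) $\tau^2\ne1$; (b) $\dim\Hom(\phi\rho,\rho)=1$; (c) $\phi$ is a free fermion and some weights conserve $j$.
\end{lemma}
\begin{proof}
If $X\in\Hom(Y\rho,Y'\rho)$ commutes with $j^Y$ or with $\bj^{\,Y}$, then conjugating by a braiding shows that $X=X'\ot1$. The same holds if $X$ commutes with $1\ot j\sigma^{-1}$, because $(1\ot j\sigma^{-1})\sigma_{Y\rho}=j^Y$.

Let $X$ commute with $1\ot g$. In case (a), Lemma \ref{lem:partner}(a) rotated by $\pi$ shows that $X$ commutes with $\bj^{\,Y}$. In case (b), $g$ is proportional to $\sigma j^*$, so $X^*$ commutes with $1\ot j\sigma^{-1}$. In case (c) it suffices to show that $g$ is a multiple of $j\sigma^{-1}$ with its leg bent upwards.

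In that case $C=1$, so $L$ commutes with $j$ by \eqref{nat} and is a scalar. By \eqref{twist} the scalar is $-1$. Hence $\bs=-\sigma$ and $\partial g=-2\sigma$. Consider
\[
q=j(1\ot j)\big((1-\tau)\ot1\big):\ \phi\phi\rho\to\rho .
\]
Naturality gives $\partial(j\sigma^{-1})=-q(1\ot\sigma^{-1})$. So $q\ne0$, since otherwise irreducibility would put $j\sigma^{-1}$ in $1\ot\Hom(\phi,1)=0$.

Now apply \eqref{rec} twice and compose with $1-\tau$. The cross terms cancel, because $j_2(1\ot j_1)=j_1(1\ot j_2)(\tau\ot1)$. We find that $r$ commutes with $q_1+\mu^2q_2$. The orders $\mu$ and $\mu^3$ say that $r_1$ commutes with $q_1$, and that $r_1q_2-q_2r_1=q_1r_3-r_3q_1$. The leg $\phi\phi$ has twist $1$. As in the proof of Lemma \ref{lem:sep}, Lemma \ref{lem:orth}(a) applied to the current $q$ gives $r_1q_2=q_2r_1$.

Since $r_1$ is $(1\ot j)(g\ot1)$ plus a scalar, and $g\neq0$, this means $j(1\ot q)(c_{\phi\phi,\phi}\ot1)=q(1\ot j)$. Equivalently, $qc_{\phi\phi,\rho}^{-1}$ commutes with $j$. Hence $q=Q\ot1_\rho$ for some $Q:\phi\phi\to1$, which is non-zero and so non-degenerate. Let $Q^\vee$ be the dual copairing, and put $g'=(j\sigma^{-1}\ot1)(1\ot Q^\vee)$. Then $\partial g'=-\sigma$. So $g-2g'$ commutes with $j$ and lies in $1\ot\Hom(1,\phi)=0$.
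\end{proof}

\begin{theorem}\label{thm:exist}
Let $j$ be irreducible. Suppose that $\phi$ is not a free fermion, or that $\dim\Hom(\phi\rho,\rho)=1$. Then \eqref{law} has a non-zero solution for infinitely many $\mu$ if and only if the skein relation \eqref{skein} has a solution $g$. In that case $j$ is conserved by rational weights, unique up to a scalar function.
\end{theorem}
\begin{proof}
If there are solutions for infinitely many $\mu$, there is a rational one. Scale it to be finite and non-zero at $\mu=0$. Then $c^{-1}R(0)$ commutes with $j$, so we may take $R(0)=c$. This also gives uniqueness, and the first order gives \eqref{skein}.

Conversely, assume \eqref{skein}. If $\bs=\sigma$, then $R=c$ solves \eqref{law}. Otherwise $g\ne0$, and $\theta\neq1$ by Lemma \ref{lem:orth}(a). So either $\tau^2\ne1$ or $\phi$ is a free fermion. Lemmas \ref{lem:girr} and \ref{lem:build} now apply.
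\end{proof}

\subsection{The weights satisfy the Yang--Baxter equation}

Let $E_n\subset\End(\rho^n)$ consist of the operators that commute with every $j_k$. It is a $*$-algebra by Lemma \ref{lem:star}. Multiplying conserving weights on the right by an $E_2$-valued function preserves \eqref{law}, so a choice must be made. Call the weights \emph{normalised} if
\begin{equation}\label{norm}
\boxed{\quad \tr\Big(R^{-1}\frac{dR}{d\mu}\,e\Big)=0\qquad\text{for all }e\in E_2.\quad}
\end{equation}
This can always be arranged. Let $\mathbb E$ be the trace-preserving conditional expectation onto $E_2$. Then $Rz$ is normalised exactly when $z'=-\mathbb E(R^{-1}R')\,z$, and this equation has a unique $E_2$-valued solution with $z(0)=1$. Without multiplicities, \eqref{norm} says that
\begin{equation}\label{normA}
\sum_{a\in\text{component}}d_a\log(A_a/\Omega_a)=0
\end{equation}
on each component of the graph, where $d_a$ is the quantum dimension.

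\begin{theorem}\label{thm:ybe}
Suppose that some weights conserve $j$, and that at least one of the following holds:
\begin{enumerate}
\item[(i)] $\phi$ is not a free fermion;
\item[(ii)] $\rho\ot\rho$ is multiplicity-free;
\item[(iii)] $j$ is irreducible.
\end{enumerate}
Then there are unique normalised weights conserving $j$, and they satisfy the Yang--Baxter equation \eqref{ybe}.
\end{theorem}
\begin{proof}
The current has a partner, so Lemma \ref{lem:sep} applies in case (i). In each case the commutant of $j_1+\mu j_2$ is $E_2$ for generic $\mu$. This follows from that lemma, from \eqref{ratio}, or from irreducibility respectively. Any two conserving weights thus differ by an $E_2$-valued factor, which gives uniqueness.

Let $R$ be normalised and $x=(1,\mu,\mu\nu)$. Let $Z$ be the inverse of the left side of \eqref{ybe} times the right side. The braid relation gives $Z=1$ at $\mu=\nu=0$. In each case we shall define $\cE(x)\subset\End(\rho^3)$ as the commutant of one or two conserved currents. Then $Z\in\cE(x)$, and conjugation by each factor in \eqref{ybe} carries $\cE$ for one ordering of $x$ to $\cE$ for the next. We shall show that for generic $x$, in any order,
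\begin{equation}\label{square}
\tr_R\,\cE(x)\subset E_2,\qquad \tr_L\,\cE(x)\subset E_2,
\end{equation}
where one strand is closed.

Put $h=R^{-1}R'$. By \eqref{norm} and \eqref{square}, both $h\ot1$ and $1\ot h$ have zero trace against $\cE(x)$. Let $d$ be the derivative in $\mu$ or in $\nu$. Then $Z^{-1}dZ$ is a linear combination of conjugates of $h\ot1$ and $1\ot h$ by products of the factors in \eqref{ybe} and their inverses. Each product carries $\cE(x)$ to $\cE$ for a reordering of $x$. Therefore
\begin{equation}\label{flat}
\tr(Z^{-1}dZ\;e)=0\qquad\text{for all }e\in\cE(x).
\end{equation}

\emph{Case (i).} Let $\cE(x)$ be the commutant of $J(x)=j_1+\mu(j_2+\nu j_3)$. By Lemma \ref{lem:sep}, for generic $\mu$ its elements commute with $j_1$ and with $j_2+\nu j_3$. The latter is conjugate by a braid to $j_1+\nu j_2$, so the lemma applies again. Hence $\cE(x)=E_3$ for generic $x$. Closing the first or last strand of an element of $E_3$ gives an element of $E_2$, so \eqref{square} holds. Now $Z$ takes values in the fixed $*$-algebra $E_3$, and hence so does $Z^{-1}dZ$. Taking $e=(Z^{-1}dZ)^*$ in \eqref{flat} gives $dZ=0$. So $Z=1$.

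\emph{Case (ii).} Here $R$ commutes with $c$. Conjugating \eqref{law} by $c$ shows that $\bar J(x)=\sum_kx_k^{-1}\bj_k$ is also conserved. Let $\cE(x)$ be the commutant of $J(x)$ and $\bar J(x)$. Take $e\in\cE(x)$, and write $e'=\tr_Re=\sum e_aP_a$. Close the third strand in the two commutation relations. By \eqref{slide} with $V=\rho\rho$,
\[
[e',\,x_1j_1+x_2j_2]=-x_3(1-\theta)\,y\sigma_V,\qquad
[e',\,x_1^{-1}j_1+x_2^{-1}\bj_2]=-x_3^{-1}(1-\theta^{-1})\,y\bs_V ,
\]
with the \emph{same} $y$ in both.

Restrict to an edge from $a$ to $b$, with $t=\Omega_b/\Omega_a$. There $y\bs_V=\theta t^{-2}y\sigma_V$, because $\theta_b/\theta_a=t^2$. Eliminating $y$ gives
\[
(e_b-e_a)(x_1+tx_2)(x_1x_2+tx_3^2)=0 .
\]
For generic $x$ this forces $e_a=e_b$, so $e'\in E_2$.

For $\tr_L$, compose $J$ and $\bar J$ with $\sigma_{\rho\rho\rho}^{-1}$ and $\bs_{\rho\rho\rho}^{-1}$, so that their legs arrive from the right. The two vertices become $j\sigma^{-1}$ and $j\bs^{-1}$, which are proportional by \eqref{twist}. The mirror image of the argument just given then applies. This proves \eqref{square}.

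Taking $e=Z$ in \eqref{flat} shows that $\tr Z$ is constant, so $\tr Z=\tr1$. For real $\mu$, equations \eqref{ratio} and \eqref{normA} give $|A_a|=1$. So $Z$ is unitary for real $\mu$ and $\nu$, and hence equals $1$ there. By analyticity it equals $1$ identically.

\emph{Case (iii).} By (i) we may assume that $\phi$ is a free fermion. Then $g\ne0$ by \eqref{twist} and \eqref{skein}. Lemmas \ref{lem:girr}(c) and \ref{lem:build}, with uniqueness, show that $g$ is irreducible and that $R$ conserves $G$. Let $\cE(x)$ be the commutant of $J(x)$ and $x_3G(x)=g_3+\nu g_2+\mu\nu g_1$. At $\mu=\nu=0$ this is the commutant of $j_1$ and $g_3$, which consists of the scalars. By semicontinuity of dimension, the same is true for generic $x$. So \eqref{square} holds, $Z$ is a scalar, and \eqref{flat} gives $Z=1$.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{thm:converse}
Let $R$ be weights that satisfy \eqref{ybe} and are not a scalar function times $c$. Then there are a simple $\phi\neq1$, a current $j:\phi\rho\to\rho$ and an integer $m\ge1$ such that
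\[
R(\mu)(j_1+\mu^mj_2)=(\mu^mj_1+j_2)R(\mu).
\]
If $\rho\rho$ is multiplicity-free, then \eqref{ratio} holds on every edge of the graph of $j$, with $\mu^m$ in place of $\mu$. If $j$ is irreducible, then $R(\mu)$ is a scalar function times the rational weights conserving $j$, evaluated at $\mu^m$.
\end{theorem}
\begin{proof}
Rescale $R$ so that $c^{-1}R=1+\mu^mB+O(\mu^{m+1})$, with $B\ne0$ traceless. Take the coefficient of $\mu^m$ in \eqref{ybe} and use $R_1c_2c_1=c_2c_1R_2$. This gives
\[
R_2(\nu)\big(B_1+\nu^m c_1^{-1}B_2c_1\big)=\big(\nu^mB_1+c_1^{-1}B_2c_1\big)R_2(\nu).
\]
By \eqref{dec}, write $B=\sum_\gamma(1\ot k^\gamma)(\gamma\ot1)$, where $\gamma$ runs over bases of the spaces $\Hom(\rho,\rho\chi)$. Naturality gives
\[
B_1=\sum_\gamma(1\ot k^\gamma_1)(\gamma\ot1),\qquad c_1^{-1}B_2c_1=\sum_\gamma(1\ot k^\gamma_2)(\gamma\ot1),
\]
where $k_1^\gamma$ and $k_2^\gamma$ act on the last two strands. By \eqref{dec} again, each $k^\gamma$ satisfies the stated relation. As $B$ is traceless and non-zero, some $k^\gamma$ with $\chi\ne1$ is non-zero. The last two assertions follow from \eqref{ratio} and from the first paragraph of the proof of Theorem \ref{thm:exist}.
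\end{proof}

\section{Currents with and without integrable weights}\label{sec:examples}

\subsection{Graphs with cycles or several components}

\paragraph{Cycles.} Suppose there are no fusion multiplicities and the graph is connected. Each cycle imposes an identity between rational functions of $\mu$ on the ratios \eqref{ratio}. Writing $r_1=\sum u_aP_a$, the first-order equation is $u_b-u_a=t^{-1}-t$ on each edge. By Theorem \ref{thm:exist}, all these identities hold if and only if
\[
\sum_{\text{steps }a\to b}\operatorname{Im}\frac{\Omega_b}{\Omega_a}=0\qquad\text{around every cycle.}
\]
The resulting weights then satisfy \eqref{ybe}.

\paragraph{Several components.} Take $su(2)_k$ with $k\equiv2\pmod4$, $\rho=k/4$ and $\phi=k/2$. This $\phi$ is an invertible free fermion. The graph pairs the channel $a$ with $k/2-a$, so it has $(k+2)/4$ components, and $t=\pm i$ on every edge. Formula \eqref{ratio} leaves one free function for each component. Condition \eqref{normA} selects
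\[
A_a=\frac{\Omega_a+\mu\,\Omega_{k/2-a}}{\sqrt{1+\mu^2}},
\]
and these weights satisfy \eqref{ybe} by case (ii) of Theorem \ref{thm:ybe}.

\subsection{A conserved current without integrability}

Free-fermion weights act on the fermions as an elastic collision acts on velocities. For scalar masses, such a collision is a Yang--Baxter map \cite{Kouloukas}. Our counterexample makes the masses non-commuting matrices.

\begin{theorem}\label{thm:counter}
There is a unitary braided fusion category with simple objects $\rho$, $\phi$ and a current $j$ such that some weights conserve $j$, but no generically invertible solution of \eqref{law} that is meromorphic near $\mu=0$ satisfies \eqref{ybe}.
\end{theorem}
\begin{proof}
\emph{The category.} Let $\mathcal G\subset SU(3)$ be the Valentiner group $3.A_6$, acting on $V=\mathbb C^3$ and containing the icosahedral group $A_5\subset SO(3)$. The stabiliser in $\mathcal G$ of the standard quadratic form $Q$ is $A_5$, since $A_5$ is maximal among finite subgroups of $SO(3)$. The orbit of $Q$ therefore consists of $18$ distinct forms $Q_n(v)=Q(f_n^{-1}v)$, with $f_n\in\mathcal G$. They are not all proportional, because $A_6$ does not embed in $SO(3)$.

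For $v\in V$, let $\hat v$ be the corresponding combination of Pauli matrices. Put $U=\bigoplus_n\mathbb C^2$ and $\Gamma(v)=\bigoplus_n\widehat{f_n^{-1}v}$. Let $\tilde{\mathcal G}$ be the group of pairs $(f,u)$ with $f\in\mathcal G$ and $u\Gamma(v)u^{-1}=\Gamma(fv)$, where $u$ is a block permutation matrix with blocks in $SU(2)$. It is an extension of $\mathcal G$ by $\{\pm1\}^{18}$. It acts irreducibly on $U$: the kernel distinguishes the blocks, $\mathcal G$ permutes them transitively, and the stabiliser of a block acts irreducibly on it.

In the Ising category, with spin object $\mathsf s$ and fermion $\psi$, the spaces $\End(\mathsf s^k)$ and $\Hom(\psi\mathsf s^k,\mathsf s^k)$ are the even and odd parts of the Clifford algebra on $\gamma_1,\dots,\gamma_k$. The $\gamma_l$ are the Ising current on the various strands, and the braiding sends $\gamma_1\mapsto\gamma_2\mapsto-\gamma_1$. In $\mathrm{Ising}\boxtimes\operatorname{Rep}\tilde{\mathcal G}$ take
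\[
\rho=\mathsf s\boxtimes U,\qquad \phi=\psi\boxtimes V,\qquad j\propto\gamma\boxtimes\Gamma .
\]

\emph{The solutions of \eqref{law}.} Fix a block of $U$ on each strand. The operators $\xi_l(v)=\gamma_l\ot\hat v_l$ generate a Clifford algebra with three generators per strand. On two strands, its even part is all of $\End(\mathsf s\mathsf s)\ot\End(\mathbb C^2\ot\mathbb C^2)$. On the block $(n,n')$, identify the span of the $\xi$'s with $V\oplus V$ by
\[
(v,v')\mapsto x_1\xi_1(f_n^{-1}v)+x_2\xi_2(f_{n'}^{-1}v').
\]
The quadratic form becomes $M\oplus M'$, with $M=x_1^2Q_n$ and $M'=x_2^2Q_{n'}$. The current spans the diagonal $\Delta$, and its square is $M+M'$. For generic $\mu=x_2/x_1$, conservation of this square forces $R$ to map the block $(n,n')$ to $(n',n)$. On the latter block use the same identification with $\xi_1$ and $\xi_2$ exchanged. This exchange has determinant $-1$. So an element of $\operatorname{Spin}(6,\mathbb C)$ solves \eqref{law} on the block exactly when the induced isometry $s$ of $V\oplus V$ fixes $\Delta$ pointwise, and such an $s$ has $\det s=-1$.

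One choice is the elastic collision, $s=1$ on $\Delta$ and $s=-1$ on $\Delta^\perp$. Its action on the $\xi$'s is analytic at $\mu=0$, where it agrees with conjugation by $c$. Lifting it continuously to the spin group, starting from $c$ and up to a constant factor, gives weights that conserve $j$. They are $\tilde{\mathcal G}$-invariant because the lift is unique.

Any other invertible solution differs from this one, block by block, by an invertible even element commuting with $\Delta$. Such an element lies in the even Clifford algebra of $\Delta^\perp$. This algebra is $M_2(\mathbb C)$, so the element is a scalar multiple of an element of $\operatorname{Spin}(3,\mathbb C)$. Thus \emph{every} invertible solution induces an isometry $s$ that fixes $\Delta$ and has $\det s=-1$. Such an isometry has the form
\[
s(v,v')=\big(v+M^{-1}D(v-v'),\ v'-M'^{-1}D(v-v')\big)
\]
for some $D:V\to V^*$. Its diagonal blocks are $a_{nn'}(\mu)=1+M^{-1}D$ and $a'_{nn'}(\mu)=1+M'^{-1}D$.

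\emph{Failure of \eqref{ybe}.} The Yang--Baxter equation would give $s_{12}s_{13}s_{23}=s_{23}s_{13}s_{12}$ on $V^{\oplus3}$. Apply this to $(v,0,0)$ and compare first components. We get $a_{12}a_{13}=a_{13}a_{12}$. So for fixed $n$, the matrices $a_{nn'}(\mu)$ commute for all $n'$ and $\mu$.

This commuting family is stable under conjugation by the stabiliser $A_5$ of $n$. That group has no proper subgroup of index at most $3$, so it preserves each joint generalised eigenspace. It also preserves the common kernel of the nilpotent parts. As it acts irreducibly on $V$, every $a_{nn'}(\mu)$ is a scalar. Starting from $(0,0,v)$ shows in the same way that every $a'_{nn'}(\mu)$ is a scalar.

So $D$ is a multiple of both $Q_n$ and $Q_{n'}$. Choosing these two forms non-proportional gives $D=0$ and $s=1$. This contradicts $\det s=-1$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For a simple object of a unitary braided category, Baxterising the braiding and conserving a current are very nearly the same problem. Every non-trivial Baxterisation conserves a current. Every conserved current gives a Baxterisation, outside a free-fermion case in which this can be false. For irreducible currents, Theorem \ref{thm:exist} reduces the search to the constant relation \eqref{skein}.

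Several questions remain. We have not classified the reducible free-fermion currents for which integrability fails. When the current in Theorem \ref{thm:converse} is reducible, it determines the weights only up to its commutant. The proofs use the braiding, the positivity of the trace and the simplicity of $\rho$. They therefore do not cover the other extensions proposed in \cite{Fendley}, to dilute models, to superalgebras and to fusion categories without a braiding.

\end{document}
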